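\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}

\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\exc}{X_{\rm exc}}
\newcommand{\red}{X_{\rm red}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{GIT for polarized curves via the numerical criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bini, Felici, Melo and Viviani determined the Hilbert and Chow semistable connected curves of genus $g$ and degree $d>2(2g-2)$ in $\PP^{d-g}$. We give a short proof of their theorem, valid in any characteristic. It covers the two critical degrees $\frac72(2g-2)$ and $4(2g-2)$, and it describes the polystable and stable points in all the other degrees. We check the Hilbert--Mumford criterion directly on the singular curves. Apart from general GIT, the tools are Mumford's formula for the Chow weight, Riemann--Roch and Clifford's inequality.
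\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and previous related works}

Mumford \cite{Mum} and Gieseker \cite{Gie} obtained the moduli space of stable curves as a GIT quotient of a locus of pluricanonical curves. They used the numerical criterion to show that smooth curves are stable and that badly singular curves are unstable. The semistability of nodal curves was then deduced indirectly: one smooths the curve, replaces the special fiber by a semistable one, and compares the two fibers. This method was applied to $3$-, $4$- and $2$-canonical curves by Schubert \cite{Sch}, Hyeon--Morrison \cite{HMo} and Hassett--Hyeon \cite{HH}, and to arbitrary polarizations of degree $d\geq 10(2g-2)$ by Caporaso \cite{Cap}.

Bini, Felici, Melo and Viviani \cite{BFMV} carried the classification down to $d>2(2g-2)$. Their proof, which occupies Sections 2--13 of loc.\ cit., is also indirect. It rests on the separatedness of the stacks of stable and pseudo-stable curves, on the degree class group, on stabilizers and basins of attraction, and on a stratification of the semistable locus. Between the two critical degrees the relevant stack of curves is not separated, and they need in addition a criterion for tails and an induction that changes the genus.

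Direct verifications of the numerical criterion cover less ground. For smooth curves, possibly with marked points, we mention Ross--Thomas \cite{RT} and Swinarski \cite{Swi}. The work closest to ours is that of Li--Wang \cite{LW}, who treat Chow stability of weighted pointed nodal curves of sufficiently large degree by means of Newton polygons and linear programming. Recently Tasin--Viviani \cite{TV} used slope inequalities to verify a different, intrinsic, notion of semistability for stable curves. Here we solve the following

\medskip
\noindent\textbf{Problem:} \emph{Derive the classification of \cite{BFMV} from the numerical criterion, in the whole range $d>2(2g-2)$.}

\subsection{The results}

Fix integers $g\geq 2$ and $d$, and put $r:=d-g$ and $v:=d/(2g-2)$. As in \cite{BFMV}, we assume throughout that
\[
v>2,\qquad\text{and}\qquad g\geq 3\ \text{ if }\ v\leq 4 .
\]
Let $\Hilb_d$ be the Hilbert scheme of subschemes $X\subset\PP^r$ with Hilbert polynomial $P(m)=dm+1-g$, and write $L:=\OO_X(1)$. Hilbert (semi-, poly-)stability of $X$ refers to its $m$-th Hilbert point for $m\gg0$, and Chow (semi-, poly-)stability to the Chow point of its cycle.

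We recall the terminology of loc.\ cit. For a subcurve $Z$ of a Gorenstein curve $X$, with complementary subcurve $Z^c$, set
\[
d_Z:=\deg_ZL,\qquad w_Z:=\deg_Z\omega_X,\qquad k_Z:=\operatorname{length}(Z\cap Z^c).
\]
A component $E\cong\PP^1$ with $k_E=2$ is \emph{exceptional}, and $\exc$ is the union of these components. A connected curve is \emph{quasi-wp-stable} if its singularities are nodes, cusps, or tacnodes lying on an exceptional component, and if every connected subcurve $Z$ of genus $0$ with $k_Z\leq2$ is an exceptional component. An \emph{elliptic tail} is a connected subcurve $F$ of genus $1$ with $k_F=1$. It is \emph{special} if it is irreducible and $L|_F\cong\OO_F(d_Fp)$, where $p=F\cap F^c$.

The line bundle $L$ is \emph{balanced} if every subcurve satisfies the \emph{basic inequality}
\begin{equation}\label{E:basic}
vw_Z-\frac{k_Z}2\ \leq\ d_Z\ \leq\ vw_Z+\frac{k_Z}2 .
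\end{equation}
The left inequality for $Z^c$ is the right inequality for $Z$. We call $Z$ \emph{extremal} if the right inequality is an equality. A balanced $L$ is \emph{strictly} (resp.\ \emph{stably}) \emph{balanced} if every extremal $Z\neq\emptyset,X$ satisfies $Z\cap Z^c\subset\exc$ (resp.\ $Z\subset\exc$). Since $L$ is ample, \eqref{E:basic} forces exceptional components to be lines.

\begin{theoremalpha}[Bini--Felici--Melo--Viviani]\label{T:A}
Let $[X\subset\PP^r]\in\Hilb_d$ with $X$ connected. Then $X$ is Chow semistable if and only if the following three conditions hold:
\begin{enumerate}
\item[\rm(a)] $X$ is non-degenerate and quasi-wp-stable, and $L$ is balanced;
\item[\rm(b)] $v\leq4$ if $X$ has a cusp, and $v\leq\frac72$ if $X$ has a tacnode;
\item[\rm(c)] $v\geq4$ if $X$ has a special elliptic tail, and $v\geq\frac72$ if $X$ has an elliptic tail.
\end{enumerate}
It is Hilbert semistable if and only if it satisfies {\rm(a)}, {\rm(b)} and
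\begin{enumerate}
\item[\rm(c$'$)] $v>4$ if $X$ has a special elliptic tail, and $v>\frac72$ if $X$ has an elliptic tail.
\end{enumerate}
In both cases $X$ is linearly normal and $H^1(X,L)=0$.
\end{theoremalpha}

\begin{theoremalpha}[Bini--Felici--Melo--Viviani]\label{T:B}
Let $v\neq\frac72,4$ and let $X$ satisfy {\rm(a)}, {\rm(b)}, {\rm(c)}. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $X$ is Hilbert polystable (resp.\ stable);
\item $X$ is Chow polystable (resp.\ stable);
\item $L$ is strictly (resp.\ stably) balanced.
\end{enumerate}
\end{theoremalpha}

These two statements combine Theorems A--E of \cite{BFMV}. The table shows what is excluded in each of the five ranges.
\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Range & Excluded for Hilbert & Excluded for Chow & In \cite{BFMV}\\
\hline\hline
$v>4$ & cusps, tacnodes & cusps, tacnodes & Thm.\ A\\
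$v=4$ & tacnodes, special elliptic tails & tacnodes & Thm.\ B\\
$\frac72<v<4$ & tacnodes, special elliptic tails & tacnodes, special elliptic tails & Thm.\ C\\
$v=\frac72$ & elliptic tails & special elliptic tails & Thm.\ D\\
$2<v<\frac72$ & elliptic tails & elliptic tails & Thm.\ E\\
\hline
\end{tabular}
\end{center}
The introduction of \cite{BFMV} lists non-degeneracy among the conclusions. It has to be part of condition (a), because a smooth curve projected isomorphically into a hyperplane satisfies all the other conditions and is unstable.

\medskip
Let us describe the proof. The conditions are shown to be necessary with one-parameter subgroups that come, up to small changes, from \cite{Mum,Gie,Sch,HMo,BFMV}. The new part is their sufficiency. A one-parameter subgroup filters the linear forms by linear series $V_t$, and Mumford's formula expresses the Chow weight through areas of Newton polygons. Estimating these areas by trapezoids, as is done in \cite{Mum,Gie,LW}, we bound the weight from below by the integral over $t$ of
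\[
\deg G_t+\sum_q c_q(t)-\frac d{r+1}\,h^0(G_t).
\]
Here $G_t$ is the moving part of $V_t$, and $c_q(t)$ is a ``credit'' attached to the base point $q$. We prove that this quantity is non-negative \emph{for each $t$ separately}. On the part of the curve where $G_t$ is non-special this is the basic inequality, and on the rest it is Clifford's inequality. A few configurations are left with a deficit. By convexity of the polygons, credit can be moved from later to earlier values of $t$, and conditions (b) and (c) say exactly that enough is available. The statements on Hilbert points, polystability and stability come from the case of equality.

We use no moduli space, no deformation theory and no semistable replacement, and we do not assume the stability of smooth curves. No result of \cite{BFMV} is used. We do not discuss the further contents of that work, such as the polystable points in the two critical degrees and the applications to the universal Jacobian.

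\subsection{Outline of the paper}

Section \ref{S:prelim} recalls the numerical criterion, Mumford's formula and Clifford's theorem. Sections \ref{S:pot} and \ref{S:tails} prove that the conditions of Theorem \ref{T:A} are necessary. Section \ref{S:bound} contains the main estimate, and Section \ref{S:final} deduces the two theorems.

\subsection*{Conventions}

We work over an algebraically closed field $\Bbbk$ of any characteristic. A \textbf{curve} is a reduced projective scheme of pure dimension one, and its \textbf{genus} is the arithmetic genus. A \textbf{node} (resp.\ \textbf{tacnode}) consists of two smooth branches meeting in a scheme of length one (resp.\ two). A \textbf{cusp} has complete local ring $\Bbbk[[z^2,z^3]]$.

Double points are planar. Hence a curve $Y$ with at most double points is Gorenstein, and so are its subcurves and partial normalizations. For a subcurve $Z\subset Y$, the sections of $\omega_Y$ vanishing on $Z^c$ form the sheaf $\omega_Z$, and $\deg_Z\omega_Y=k_Z-2\chi(\OO_Z)$. On a quasi-wp-stable curve, the exceptional components are pairwise disjoint and all other components $C$ have $w_C>0$.

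Finally, we put
\[
\epsilon:=\frac1{2v-1},\qquad \lambda:=\frac d{r+1}=1+\epsilon=2v\epsilon .
\]
Thus $\epsilon<\frac13$, and the values $v=\frac72$ and $v=4$ correspond to $\epsilon=\frac16$ and $\epsilon=\frac17$.

\section{Preliminaries}\label{S:prelim}

\subsection{The numerical criterion}

Let $V:=H^0(\PP^r,\OO(1))$. A one-parameter subgroup (1ps) $\rho$ is given by a basis $x_0,\dots,x_r$ of $V$ and integer weights $\rho_0,\dots,\rho_r$, whose sum we denote by $\tr\rho$. It is \emph{scalar} if all weights are equal. For $t\in\mathbb R$, let $V_t$ be the span of the $x_i$ with $\rho_i\leq t$. For $X\in\Hilb_d$, let $X_\rho$ be the flat limit, as $z\to0$, of the image of $X$ under $[x_i]\mapsto[z^{\rho_i}x_i]$. It is connected if $X$ is.

For $m\gg0$, let $W(m)$ be the least total weight of a basis of $H^0(X,L^m)$ consisting of monomials in the $x_i$. It is a polynomial in $m$, of the form $Am^2+O(m)$. The \emph{Hilbert} and \emph{Chow weights} of $\rho$ are
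\begin{equation}\label{E:weights}
\mu_m(\rho):=\frac{mP(m)}{r+1}\tr\rho-W(m)=m\bigl(1+\lambda(m-1)\bigr)\tr\rho-W(m),\qquad
\mu(\rho):=\lambda\tr\rho-A .
\end{equation}
They do not change if a constant is added to all the $\rho_i$. We use the following general results; see \cite[Chap.~2]{GIT}, \cite{Kem} and \cite[Sec.~2]{Mum}.

\begin{fact}\label{F:GIT}
\begin{enumerate}[\rm(i)]
\item $X$ is Chow semistable if and only if $\mu(\rho)\geq0$ for every $\rho$. In this case, $X_\rho$ is Chow semistable if and only if $\mu(\rho)=0$.
\item $X$ is Hilbert semistable if and only if, for every $\rho$, we have $\mu_m(\rho)\geq0$ for $m\gg0$. In particular, Hilbert semistability implies Chow semistability.
\item In either theory, a semistable point is polystable if and only if all its semistable limits under a 1ps lie in its orbit. It is stable if and only if only scalar 1ps's give a semistable limit.
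\item Two 1ps's with the same filtration $(V_t)$ give projectively equivalent limits.
\end{enumerate}
\end{fact}

In (ii) the bound on $m$ is allowed to depend on $\rho$, for the following reason. Fix coordinates, and a large $m_0$ such that the $m_0$-th Hilbert point embeds $\Hilb_d$. Cut the space of weights into finitely many cones according to the induced order on the monomials of degree $m_0$. On the interior of a maximal cone, $X_\rho$ is a fixed monomial subscheme, so $\mu_m$ is linear on that cone. Thus only finitely many weight vectors and monomial subschemes, hence finitely many polynomials in $m$, have to be tested as $X$ varies.

\subsection{Mumford's formula}

Write the cycle of $X$ as $\sum m_CC$, and let $\widetilde C$ be the normalization of $C$. Let $\tau_C$ be the least $t$ such that $V_t$ does not vanish identically on $C$. For $q\in\widetilde C$ and $t\geq\tau_C$, put
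\[
b_q(t):=\min\{\ord_q(x): x\in V_t\},
\]
and let $\beta_q$ be the largest convex function on $[\tau_C,\infty)$ with $\beta_q\leq b_q$. These functions vanish for all but finitely many $q$. The graph of $\beta_q$ is the Newton polygon at $q$. It starts at height $b_q(\tau_C)$, the heights of its vertices are values of $b_q$, and $\beta_q(t)>0$ if and only if $b_q(t)>0$.

\begin{fact}[Mumford]\label{F:Mum}
$\displaystyle A=\sum_C m_C\Bigl(\tau_Cd_C+\sum_{q\in\widetilde C}\int_{\tau_C}^\infty\beta_q(t)\,dt\Bigr).$
\end{fact}

Indeed, for non-negative weights, $2A$ is the multiplicity with respect to $L$ of the ideal generated by the $z^{\rho_i}x_i$ on $X\times\mathbb A^1$ (\cite[Thm.~2.9, Prop.~2.11]{Mum}). This is an intersection number, so it is additive over the cycle and can be computed on the surfaces $\widetilde C\times\mathbb A^1$. There the factor $z^{\tau_C}$ contributes $2\tau_Cd_C$. What remains is a monomial ideal of finite colength at each point $(q,0)$, whose multiplicity is twice the area under its Newton polygon. Compare \cite[Sec.~2]{LW} and \cite{Swi}.

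For example, let $\Lambda\subset\PP^r$ be a linear subspace of dimension $n-1$. Give weight $0$ to the forms vanishing on $\Lambda$, and weight $1$ to a complement. For this 1ps $\rho_\Lambda$ we get
\begin{equation}\label{E:twostep}
\mu(\rho_\Lambda)=\lambda n-\sum_{C\subset\Lambda}m_Cd_C-\frac12\sum_{C\not\subset\Lambda}m_C\sum_{q\in\widetilde C}b_q(0).
\end{equation}

\subsection{Clifford's theorem}

Let $Y$ be a curve with at most double points and $G$ a globally generated line bundle on $Y$. We call a non-empty connected subcurve $S$ \emph{subcanonical} (for $G$) if there is an injection $G|_S\hookrightarrow\omega_S$. Such an $S$ has positive genus. Part (ii) below is the form of Clifford's theorem found in \cite[Thm.~0.2.3]{Gie} and \cite[Thm.~7.7]{HH}; we include the classical argument.

\begin{lemma}\label{L:Cliff}
\begin{enumerate}[\rm(i)]
\item There are disjoint subcanonical subcurves $S_1,\dots,S_n$, with $n\geq0$, such that $h^1(Y,G)=\sum h^1(S_i,G)$.
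\item If $S$ is subcanonical, then $\deg_SG\geq2h^0(S,G)-2$.
\item If equality holds in {\rm(ii)}, then $h^0(S,G(q))=h^0(S,G)$ for every smooth point $q$ of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take the connected components of the support of a general section of $\omega_Y\otimes G^{-1}$, and use Serre duality.

(ii) Let $\eta$ be a section of $M:=\omega_S\otimes G^{-1}$ with finitely many zeros, and let $s$ be a section of $G|_S$ vanishing at none of them. The Koszul complex $0\to\OO_S\to G|_S\oplus M\to\omega_S\to0$ of $(s,\eta)$ is exact. Hence $h^0(S,G)+h^1(S,G)\leq1+h^0(\omega_S)$, and Riemann--Roch gives the claim.

(iii) Otherwise $G|_S(q)$ is globally generated and has the same $h^1$ as $G|_S$. Then $\eta$ vanishes at $q$, so $S$ is subcanonical for $G|_S(q)$. This line bundle violates (ii).
\end{proof}

\section{Potential pseudo-stability}\label{S:pot}

Here we show that conditions (a) and (b) are necessary. The plan is that of Gieseker \cite{Gie} and of \cite[Sec.~5]{BFMV}.

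\begin{thm}\label{T:pot}
If $X\in\Hilb_d$ is connected and Chow semistable, then it satisfies {\rm(a)} and {\rm(b)}. Moreover $V=H^0(X,L)$ and $H^1(X,L)=0$.
\end{thm}

\begin{proof}
\underline{Step I}: \emph{$\red$ is non-degenerate with at most double points, and $X$ is generically reduced.}

If $\Lambda$ is the span of $\red$, then \eqref{E:twostep} gives $d\leq\lambda n$, so $\Lambda=\PP^r$. If $\Lambda$ is a point, then \eqref{E:twostep} says that the cycle of $X$ has multiplicity at most $2\lambda<3$ there. Hence a multiple component $C$ is double and meets no other component. By connectedness, $C=\red$ is then a non-degenerate integral curve of degree $d/2$. This gives $d/2\geq d-g$, contrary to $d>4g-4\geq2g$.

\smallskip
\underline{Step II}: \emph{$X$ is reduced, $V=H^0(X,L)$ and $H^1(X,L)=0$.}

Suppose that $S\subset\red$ is subcanonical for $L$, and let $h=h^0(S,L)$. Lemma \ref{L:Cliff}(ii) and \eqref{E:twostep} for the span of $S$ give $2h-2\leq d_S\leq\lambda h$. So $h\leq2$ and $S$ is a line, which is absurd. By Lemma \ref{L:Cliff}(i) we get $H^1(\red,L)=0$. The nilradical $\mathcal N$ of $\OO_X$ has finite length, and
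\[
r+1\leq h^0(\red,L)=\chi(\red,L)=r+1-\operatorname{length}\mathcal N .
\]
This proves Step II.

\smallskip
\underline{Step III}: \emph{a singular point $p$ which is neither a node nor a cusp is a tacnode on an exceptional component, and it can occur only if $v\leq\frac72$.}

At $p$ there are either two smooth tangent branches, or one branch on which no function has order $1$ or $3$. Let $E$ be the tangent line. Choose coordinates such that $x_2,\dots,x_r$ cut out $E$ and $x_1(p)=0$, with weights $2,1,0,\dots,0$. Semistability gives $A\leq3\lambda<4$.

If there is one branch $q$, then $\beta_q(t)\geq4-2t$. If there are two branches and neither is $E$, then $\beta_q(t)\geq2-t$ for both. In either case $A\geq4$, which is impossible. So $E$ is a component of $X$, and it contributes $\frac32$ to $A$. Let $j\geq2$ be its intersection multiplicity with the other branch at $p$. The polygon of that branch joins $(0,j)$, $(1,1)$ and $(2,0)$, and so contributes $\frac j2+1$. Any further branch meeting $E$ contributes at least half of its intersection multiplicity. Thus $A\geq(k_E+5)/2$. It follows that $k_E=j=2$ and $\frac72\leq3\lambda$, that is, $v\leq\frac72$.

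\smallskip
\underline{Step IV}: \emph{$L$ is balanced and $X$ is quasi-wp-stable.}

Let $Z$ be a non-empty subcurve, $\Lambda$ its span, and $Z'$ the union of the components contained in $\Lambda$. Since $H^1(X,L)=0$, the number $n=\dim\Lambda+1$ is at most $\chi(Z,L)$ and at most $\chi(Z',L)$. Also $\chi(Z,L)=d_Z+\frac12k_Z-\frac12w_Z$, and similarly for $Z'$. So \eqref{E:twostep} gives
\begin{equation}\label{E:span}
0\leq\mu(\rho_\Lambda)\leq\lambda n-d_{Z'}-\frac{k_{Z'}}2\leq\epsilon\chi(Z,L)-\frac{w_{Z'}}2
=\epsilon\Bigl(d_Z+\frac{k_Z}2-vw_Z\Bigr)-\frac{w_{Z'}-w_Z}2 .
\end{equation}
A component $C$ with $w_C<0$ is a $\PP^1$ with $k_C=1$. Some section of $L$ vanishes on $C^c$ and not on $C$, so $C$ lies in $Z'$ only if it lies in $Z$. Hence $w_{Z'}\geq w_Z$, and $L$ is balanced.

If $Z$ is connected of genus $0$ with $k_Z\leq2$, then $1\leq d_Z\leq v(k_Z-2)+\frac12k_Z$. So $k_Z=2$ and $Z$ is a line.

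\smallskip
\underline{Step V}: \emph{there are no cusps if $v>4$.}

Let $q\in\widetilde C$ lie over a cusp. Since $C$ has positive genus, $w_C\geq\max(k_C,1)$, and \eqref{E:basic} gives $d_C\geq4$. Choose coordinates of orders $0,2,3,\geq4,\dots,\geq 4$ at $q$, with weights $4,2,1,0,\dots,0$. Then $\beta_q(t)\geq4-t$ for $t\geq\tau_C$, so $A\geq\int_0^4(4-t)\,dt=8$. Hence $8\leq7\lambda$, that is, $v\leq4$.
\end{proof}

\section{Elliptic tails}\label{S:tails}

We now turn to conditions (c) and (c$'$). The 1ps for special tails comes from \cite{HMo}. The one for general tails extends the 1ps used for plane cubics in \cite[Sec.~9]{BFMV}.

\begin{prop}\label{P:tails}
Let $X\in\Hilb_d$ be connected. If $X$ is Chow semistable then {\rm(c)} holds, and if $X$ is Hilbert semistable then {\rm(c$'$)} holds.
\end{prop}

\begin{proof}
In both cases Theorem \ref{T:pot} applies. An elliptic tail $F$ has $w_F=1$, so it contains exactly one non-exceptional component $C$. Take $F$ minimal. Then $F$ is either $C$, or the union of $C\cong\PP^1$ and an exceptional line meeting $C$ in a scheme of length two. In particular $p:=F\cap F^c$ lies on $C$, and $\omega_F$ has degree $0$ on each component. By duality, $h^0(F,M)=\deg M$ whenever $M$ has positive degree and non-negative degree on each component. Put $n:=d_F\geq3$.

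View $H^0(F,L(-p))$ as the space of linear forms vanishing on $F^c$. It has a basis $s_1,\dots,s_{n-1}$ with $\ord_p(s_j|_F)\geq j$. Give $s_j$ the weight $-j$, and complete to a basis of $V$ by forms of weight $0$. Let $U_{m,a}\subset H^0(X,L^m)$ be the span of the monomials of degree $m$ and weight at most $-a$. Then $U_{m,a}\subset H^0(F,L^m(-ap))$ for $a\geq1$, and $-W(m)=\sum_{a\geq1}\dim U_{m,a}$ for $m\gg0$.

For $1\leq a\leq(n-2)m$ we get $\dim U_{m,a}\leq nm-a$. For $a=(n-2)m+j$ with $1\leq j\leq m$, every monomial in question is divisible by $s_{n-1}^j$, so $U_{m,a}=s_{n-1}^jU_{m-j,(n-2)(m-j)}$. This space has dimension at most $2(m-j)$ if $j<m$, and dimension $1$ if $j=m$. Summing,
\[
-W(m)\leq\Phi(m):=\frac{n^2-2}2m^2-\frac n2m+1 .
\]

If $F$ is special, then $s_{n-1}$ vanishes to order $n$, and we may give it the weight $-n$ instead. The inclusions $U_{m,a}\subset H^0(F,\OO_F((nm-a)p))$ still hold, and they give
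\[
-W(m)\leq\Phi(m):=\binom{nm}2+1 .
\]

For both 1ps's, $\Phi(0)=1$ and $\Phi(1)=-\tr\rho$. If $\alpha$ is the leading coefficient of $\Phi$, then \eqref{E:weights} yields
\[
\mu_m(\rho)\leq(m-1)\Bigl(\bigl(\alpha-\lambda\Phi(1)\bigr)m-1\Bigr).
\]
So Chow semistability requires $\lambda\leq\alpha/\Phi(1)$, and Hilbert semistability requires $\lambda<\alpha/\Phi(1)$. The two values of $\alpha/\Phi(1)$ satisfy
\[
\frac{n^2-2}{n^2-n}\leq\frac76\qquad\text{and}\qquad\frac{n^2}{n^2-n+2}\leq\frac87,
\]
because $(n-3)(n-4)\geq0$ and $(n-4)^2\geq0$.
\end{proof}

\section{A lower bound for the Chow weight}\label{S:bound}

This section contains the main step of the proof. We assume that $X$ satisfies (a), (b) and (c), and we fix a 1ps $\rho$ with weights in an interval $[0,T)$. We think of $t\in[0,T)$ as time. Since $\tr\rho=\int_0^T(r+1-\dim V_t)\,dt$, Fact \ref{F:Mum} reads
\begin{equation}\label{E:mu}
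\mu(\rho)=\int_0^T\bigl(\delta(t)-\lambda\dim V_t\bigr)dt,\qquad\text{where}\quad
\delta(t):=\sum_{C:\ \tau_C\leq t}\Bigl(d_C-\sum_{q\in\widetilde C}\beta_q(t)\Bigr).
\end{equation}

By a \emph{tangent line} we mean an exceptional component through a tacnode. A linear form vanishes on a tangent line if and only if it vanishes to order at least two on the other branch of the tacnode.

\begin{cons}\label{C:Yt}
Remove from $X$ the components on which $V_t$ vanishes identically, and the tangent lines whose tacnode is a base point of $V_t$. Normalize what is left at the base points of $V_t$. We get a possibly empty or disconnected curve $\pi\colon Y_t\to X$.

The points of $Y_t$ over base points are called \emph{marked}. They are smooth points of $Y_t$, and $\pi$ is an open immersion away from them. We say that a marked point is of \emph{smooth, node, cusp} or \emph{tacnode type} according to its image in $X$. Sums over $q$ in a subcurve of $Y_t$ always run over the marked points. Put
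\[
G_t:=\pi^*L\Bigl(-\sum_{q\in Y_t} b_q(t)\,q\Bigr).
\]
Then $V_t$ embeds into $H^0(Y_t,G_t)$ and generates $G_t$.
\end{cons}

\begin{thm}\label{T:bound}
\begin{enumerate}[\rm(i)]
\item We have $\mu(\rho)\geq0$.
\item If $\mu(\rho)=0$ and {\rm(c$'$)} holds, then $H^1(Y_t,G_t)=0$ for all $t$.
\item If $\mu(\rho)=0$ and $v\neq\frac72,4$, then for each $t$ there is an extremal subcurve $Z$, possibly $\emptyset$ or $X$, such that $V_t$ is the space of sections of $L$ vanishing on $Z^c$.
\end{enumerate}
\end{thm}

\subsection{Credits}

Let $q$ be a point which is marked at some time. The positive values $y_1<\dots<y_n$ of $b_q$ are the \emph{levels} of $q$. As time passes, $q$ runs through its levels from the top down. The \emph{jump} at level $y_i$ is $J_i:=y_i-y_{i-1}$, where $y_0:=0$. A \emph{correction} at $q$ is a choice of real numbers $\xi_1,\dots,\xi_n$ such that
\begin{equation}\label{E:corr}
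|\xi_j|\leq\frac12\qquad\text{and}\qquad\sum_{i\leq j}J_i\xi_i\leq0\qquad\text{for }j=1,\dots,n .
\end{equation}
We write $J_q(t)$ and $\xi_q(t)$ for the values at the level $b_q(t)$, and we often omit $t$. For the zero correction, the next lemma is the trapezoid rule.

\begin{lemma}\label{L:trap}
For any correction, $\int(b_q-\beta_q)\,dt\geq\int(\frac12J_q+\xi_q)\,dt$, where the integrals are taken over the times at which $q$ is marked.
\end{lemma}

\begin{proof}
Define $\phi(y):=\frac12(y_{i-1}+y_i)-\xi_i$ for $y\in(y_{i-1},y_i]$. This function is non-decreasing because $|\xi_i|\leq\frac12$. Hence
\[
b_q-\beta_q-\tfrac12J_q-\xi_q=\phi(b_q)-\beta_q\geq\phi(\beta_q)-\beta_q .
\]
The function $\beta_q$ crosses $(y_{i-1},y_i]$ linearly, say in time $\theta_iJ_i$, and $\theta_1\geq\dots\geq\theta_n>0$ by convexity. So $\int(\phi(\beta_q)-\beta_q)\,dt=-\sum\theta_iJ_i\xi_i$. This is non-negative by \eqref{E:corr} and summation by parts.
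\end{proof}

Given corrections at all points, define the \emph{credit} of a marked point as
\[
c_q:=\begin{cases}\frac12J_q+\xi_q+\frac12&\text{if $q$ is of tacnode type and $b_q=1$,}\\[2pt]
\frac12J_q+\xi_q&\text{otherwise.}\end{cases}
\]
Define the \emph{excess} of a subcurve $S\subset Y_t$ as
\[
e_t(S):=\deg_SG_t+\frac{k_S}2+\sum_{q\in S}c_q-\lambda h^0(S,G_t),
\]
where $k_S$ is computed in $Y_t$.

The difference $\delta(t)-\deg G_t$ is the sum of $b_q-\beta_q$ over the marked points, plus the contributions of the removed tangent lines on which $V_t$ is non-zero. Such a line occurs exactly while the marked point over its tacnode is at level $1$. During this interval its contribution to $\delta(t)$ grows linearly from $0$ to $1$, which accounts for the extra $\frac12$ in the credit. Therefore \eqref{E:mu} and Lemma \ref{L:trap} give
\begin{equation}\label{E:main}
\mu(\rho)\geq\int_0^Te_t(Y_t)\,dt+\lambda\int_0^T\bigl(h^0(Y_t,G_t)-\dim V_t\bigr)dt .
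\end{equation}

We will find corrections such that $e_t(Y_t)\geq0$ for all $t$. We begin with the \emph{initial corrections}, which vanish except in the following cases.
\begin{itemize}
\item Cusp type: $\xi=-\frac17$ at the lowest level, whose jump is at least $2$. Moreover $\xi=\frac3{14}$ at level $3$ and $\xi=\frac1{14}$ at level $4$, in each case only if this is a level with jump $1$.
\item Tacnode type, when $1$ is a level: $\xi=-\frac16$ at level $1$, and $\xi=\frac16$ at level $2$ if $2$ is a level.
\end{itemize}
They satisfy \eqref{E:corr}. The resulting \emph{initial credits} satisfy
\begin{equation}\label{E:init}
c_q\geq\tfrac12J_q,\quad\text{except at the lowest level of a cusp, where }J_q=b_q\geq2\text{ and }c_q=\tfrac12J_q-\tfrac17 .
\end{equation}
They also satisfy the bounds in the last row of the following table, which defines two further numbers $\kappa_q$ and $\ell_q$.
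\begin{equation}\label{E:table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|cccc}
\text{type of }q&\text{smooth}&\text{node}&\text{cusp}&\text{tacnode}\\ \hline
\kappa_q&0&1&2&2\\
\ell_q&b_q&b_q-1&b_q-1&b_q\\
\text{lower bound for }c_q&1/2&1/2&1-\ell_q/7&1-\ell_q/6
\end{array}
\end{equation}

\subsection{The non-special part}

The basic inequality and condition (b) enter through the following lemma.

\begin{lemma}\label{L:nonsp}
Let $S_1,\dots,S_n$ be subcurves of $Y_t$ without common components such that $h^1(Y_t,G_t)=\sum h^1(S_i,G_t)$. Assume that the marked points outside the $S_i$ carry their initial credits. Then
\[
e_t(Y_t)\geq\sum_i e_t(S_i).
\]
If $n=0$, $e_t(Y_t)=0$ and $v\neq\frac72,4$, then $Y_t$ is an extremal subcurve $Z$ of $X$ and $G_t=L|_Z(-Z\cap Z^c)$.
\end{lemma}

\begin{proof}
We have $\pi^*\omega_X=\omega_{Y_t}(\sum\kappa_qq)$. Writing $w_S:=\deg_S\pi^*\omega_X$ for a subcurve $S\subset Y_t$, we get
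\begin{align}
\chi(S,G_t)&=\deg_SG_t+\frac{k_S}2+\sum_{q\in S}\frac{\kappa_q}2-\frac{w_S}2,\label{E:chi}\\
e_t(S)&=\frac{w_S}2-\epsilon\chi(S,G_t)-\lambda h^1(S,G_t)+\sum_{q\in S}\Bigl(c_q-\frac{\kappa_q}2\Bigr).\label{E:exc}
\end{align}
Let $N$ be the subcurve complementary to $\bigcup S_i$. The sections of $G_t$ vanishing on $\bigcup S_i$ form a sheaf of Euler characteristic $\chi(N,G_t)-k_N$. So $\chi(Y_t,G_t)\leq\sum\chi(S_i,G_t)+\chi(N,G_t)-k_N$, and \eqref{E:exc} gives
\begin{equation}\label{E:diff}
e_t(Y_t)-\sum_i e_t(S_i)\geq\frac{w_N}2-\epsilon\bigl(\chi(N,G_t)-k_N\bigr)+\sum_{q\in N}\Bigl(c_q-\frac{\kappa_q}2\Bigr).
\end{equation}

Suppose that $N$ has $a$ marked points of node type and $a'$ of tacnode type. Let $Z\subset X$ be the union of $\pi(N)$ and the tangent lines at the latter points. Then
\[
w_Z=w_N,\qquad k_Z\leq k_N+a,\qquad d_Z=\deg_NG_t+\sum_{q\in N}b_q+a' .
\]
The basic inequality for $Z$ therefore implies
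\[
\deg_NG_t-\frac{k_N}2+\sum_{q\in N}\Bigl(\frac{\kappa_q}2+\ell_q\Bigr)\leq d_Z-\frac{k_Z}2\leq vw_N .
\]
By \eqref{E:chi} this says that $\chi(N,G_t)-k_N\leq(v-\frac12)w_N-\sum_{q\in N}\ell_q$. Since $\epsilon(v-\frac12)=\frac12$, the right-hand side of \eqref{E:diff} is at least
\[
\sum_{q\in N}\Bigl(c_q-\frac{\kappa_q}2+\epsilon\ell_q\Bigr).
\]
By \eqref{E:table}, for the four types the summand is at least $\frac12$, $\epsilon(b_q-1)$, $(\epsilon-\frac17)\ell_q$ and $(\epsilon-\frac16)\ell_q$, respectively. It is non-negative by (b).

Under the last assumptions of the lemma, all these inequalities are equalities. Then $Z$ is extremal, every marked point is of node type with $b_q=1$, and $k_Z=a$. So the marked points are exactly the points of $Z\cap Z^c$.
\end{proof}

\subsection{Subcanonical subcurves}

Let $S\subset Y_t$ be subcanonical for $G_t$. Since $S$ has positive genus, we have
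\begin{equation}\label{E:three}
\deg_S\pi^*L\geq3 .
\end{equation}
Suppose that $(\deg_SG_t,h^0(S,G_t))$ is $(0,1)$ or $(2,2)$. By \eqref{E:three}, $S$ has a marked point. Let $t'>t$ be the first time at which one of the $b_q$ with $q\in S$ drops, and let $D:=\sum_{q\in S}(b_q(t)-b_q(t'))q$. Then $V_{t'}$ generates $G_t|_S(D)$, so Lemma \ref{L:Cliff}(iii) shows that
\begin{equation}\label{E:gap}
\sum_{q\in S}J_q\geq\deg D\geq2 .
\end{equation}

\begin{defi}\label{D:crit}
A subcanonical subcurve $B\subset Y_t$ is \emph{critical} at time $t$ if $G_t|_B$ is trivial, $k_B=0$, $\sum_{q\in B}J_q=2$, and no marked point of $B$ is of tacnode type with $b_q=1$.
\end{defi}

\begin{lemma}\label{L:subcan}
If $S\subset Y_t$ is subcanonical and not critical, then $e_t(S)>0$ for the initial credits.
\end{lemma}

\begin{proof}
Let $h=h^0(S,G_t)$. Recall that $\lambda<\frac43$ and that initial credits are at least $\frac12$. If $h\geq3$, then $\deg_SG_t\geq2h-2>\lambda h$. If $h=2$ and $\deg_SG_t\geq3$, then again $\deg_SG_t>\lambda h$. If $h=\deg_SG_t=2$, then \eqref{E:gap} and \eqref{E:init} give $e_t(S)\geq\frac67-2\epsilon>0$.

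There remains the case $h=1$. Then $G_t|_S$ is trivial and $e_t(S)=\frac12k_S+\sum c_q-\lambda$. If $k_S+\sum J_q\geq3$, then \eqref{E:init} gives $e_t(S)\geq\frac32-\frac17-\lambda>0$. Otherwise \eqref{E:gap} forces $k_S=0$ and $\sum J_q=2$. As $S$ is not critical, it has a point of tacnode type at level $1$ and one more marked point. Then $e_t(S)\geq\frac56+\frac12-\lambda>0$.
\end{proof}

\subsection{Critical curves}

A critical curve may have negative excess. We repair this with credit taken from the next stage of the filtration.

Let $B$ be critical at some time $t$. The restriction of $V_t$ to $B$ is spanned by one section, which vanishes on no component. At earlier times the restriction is therefore either zero or the same. Let $t_0$ be the first time at which it is non-zero, and let $t_1<t_2<\dots$ be the later times at which one of the $b_q$ with $q\in B$ drops. Then $B$ is critical throughout $[t_0,t_1)$. Moreover $B$ is determined by any of its irreducible components $C$, since it is the connected component of $Y_{\tau_C}$ containing $C$. So distinct critical curves have no common components, even if they occur at different times.

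\begin{lemma}\label{L:crit}
For each critical curve $B$ there are an interval $I_B\supset[t_0,t_1)$ and a new correction at one point of $B$, differing from the initial one only during $I_B$, with the following properties.
\begin{enumerate}[\rm(i)]
\item For $t\in I_B$, the curve $B$ is a subcurve of $Y_t$ with $k_B\leq1$ and $e_t(B)\geq0$.
\item If {\rm(c$'$)} holds, then $e_t(B)>0$ on a subinterval of $I_B$ of positive length.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{E:gap}, the drop at time $t_1$ is a divisor $q+q'$, where $q$ and $q'$ are the marked points of $B$ and possibly $q=q'$. By \eqref{E:three} the time $t_2$ exists. Name the points so that $b_q$ drops at $t_2$. Then $q$ occupies its top level during $[t_0,t_1)$ and the next level during $[t_1,t_2)$.

Let $t\in[t_1,t_2)$. If $q'$ is still marked, then $B$ is still a connected component of $Y_t$. Otherwise $q'$ was at level $1$, so it was of smooth or node type. In the latter case the other branch of the node is not on $B$, because $q$ is still marked. In all cases $B$ is a subcurve of $Y_t$ with $k_B\leq1$. We have $G_t|_B=\OO_B(q+q')$, and $h^0(B,G_t)=2$ by Lemma \ref{L:Cliff}(iii). Hence
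\begin{equation}\label{E:second}
e_t(B)=\frac{k_B}2+\sum_{u\in B}c_u-2\epsilon\qquad\text{for }t\in[t_1,t_2).
\end{equation}
Let $s\geq1$ be the value of $k_B+\sum_{u\in B}J_u$ on this interval.

\smallskip
\underline{Claim}: \emph{if $s\geq2$, then $\frac12k_B+\sum c_u\geq1$ for the initial credits. If $s=1$, then $B$ is an elliptic tail of $X$, which is special if $q=q'$.}

By \eqref{E:init}, the first assertion can fail only if $k_B=0$ and the only marked point is of cusp type at level $2$. Then $B$ maps onto $X$ and $d=4$, contrary to $d>4g-4$.

Let $s=1$. Then $V_{t_2}$ generates $M:=\OO_B(2q+q')$, so $h^0(M)=3$. By Lemma \ref{L:Cliff}(ii), $B$ is not subcanonical for $M$. Neither is a proper subcurve of $B$. Indeed, every component of $B$ contains $q$ or $q'$, since $L$ is ample. So if $B$ is reducible it has two components, and each is a $\PP^1$ because $\OO_B(q+q')$ is globally generated of degree one on it. By Lemma \ref{L:Cliff}(i) we get $h^1(M)=0$, and so $B$ has genus $1$.

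Now $B$ is a connected component of $Y_t$ whose only marked point is $q$. If $q$ were of smooth type, we would have $g=1$. If it were of cusp or tacnode type, we would have $g=2$ and, by (b), $v\leq4$. Both are excluded. So $q$ is of node type and $B$ is an elliptic tail. If $q=q'$, then $B$ is irreducible and $L|_B\cong\OO_B(d_Bq)$. This proves the Claim.

\smallskip
\underline{Case 1}: \emph{$s\geq2$ or $q\neq q'$.} Put $I_B:=[t_0,t_2)$. At the top level of $q$, replace the correction by $\epsilon$. At the next level, lower it by $\epsilon$. The jump at the top level is at most the jump at the next one, and initial corrections are at least $-\frac16$, so \eqref{E:corr} still holds.

On $[t_0,t_1)$ the credits of $B$ now add up to at least $1+\epsilon=\lambda$, so $e_t(B)\geq0$. On $[t_1,t_2)$, the Claim and \eqref{E:second} give $e_t(B)\geq1-3\epsilon>0$ if $s\geq2$. If $s=1$, they give $e_t(B)=\frac12-3\epsilon$, with $B$ an elliptic tail. This number is non-negative by (c), and positive under (c$'$).

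\smallskip
\underline{Case 2}: \emph{$s=1$ and $q=q'$.} Now $B$ is a special elliptic tail. So $v\geq4$ by (c), and $d_B\geq4$ by \eqref{E:basic}. The three highest levels of $q$ are $d_B$, $d_B-2$ and $d_B-3$, with jumps $2$, $1$ and at least $1$. Give them the corrections $\frac17$, $-\frac3{14}$ and $-\frac1{14}$, which respects \eqref{E:corr}, and put $I_B:=[t_0,t_3)$.

During $I_B$ the curve $B$ is a connected component of $Y_t$, and $G_t|_B$ is successively $\OO_B$, $\OO_B(2q)$ and $\OO_B(3q)$. The excess is successively at least $\frac17-\epsilon$, $\frac27-2\epsilon$ and $\frac37-3\epsilon$. These numbers are non-negative by (c), and positive under (c$'$).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:bound}]
Change the initial corrections as in Lemma \ref{L:crit}, for every critical curve. Fix $t$, and let $B_1,\dots,B_l$ be the critical curves $B$ with $t\in I_B$. Each of them meets the rest of $Y_t$ in at most one node, and $G_t$ is globally generated. So, if $R$ is the subcurve complementary to $\bigcup B_j$, then
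\[
h^1(Y_t,G_t)=h^1(R,G_t)+\sum_j h^1(B_j,G_t).
\]
Let $S_1,\dots,S_n\subset R$ be the subcanonical subcurves given by Lemma \ref{L:Cliff}(i) applied to $R$. None of them is critical at time $t$, since it would then be one of the $B_j$. The marked points of $R$ carry their initial credits. By Lemmas \ref{L:nonsp}, \ref{L:subcan} and \ref{L:crit},
\[
e_t(Y_t)\geq\sum_j e_t(B_j)+\sum_i e_t(S_i)\geq0 ,
\]
and the last inequality is strict if $n>0$. Together with \eqref{E:main}, this proves (i).

Suppose that $\mu(\rho)=0$ and that (c$'$) holds; the latter is automatic if $v\neq\frac72,4$. The two integrands in \eqref{E:main} are non-negative right-continuous step functions, so they vanish for all $t$. By Lemma \ref{L:crit}(ii) there are no critical curves, and $n=0$ for all $t$. This proves (ii). Since also $V_t=H^0(Y_t,G_t)$, part (iii) follows from the last assertion of Lemma \ref{L:nonsp}.
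\end{proof}

\section{Semistable, polystable and stable points}\label{S:final}

It remains to examine the 1ps's of Chow weight zero. We first compute the sign of their Hilbert weight. The argument uses the principle, familiar from the theory of test configurations (see \cite{RT,BHJ}), that a filtration with reduced limit is determined by valuations.

\begin{prop}\label{P:Hilb}
Let $X$ satisfy {\rm(a)}, {\rm(b)} and {\rm(c$'$)}. If $\mu(\rho)=0$, then $\mu_m(\rho)\geq0$ for $m\gg0$.
\end{prop}

\begin{proof}
We keep the notation of Section \ref{S:bound}. For $m\geq1$, let $\cF_{m,t}\subset L^m$ be the sheaf of sections that vanish on the components $C$ with $\tau_C>t$, and have order at least $m\beta_q(t)$ at every $q\in\widetilde C$ with $\tau_C\leq t$.

\smallskip
\underline{Step I}: \emph{$\chi(\cF_{1,t})\geq\dim V_t$.}

Replacing $\beta_q$ by $b_q$ defines a subsheaf $\cF\subset\cF_{1,t}$ of finite colength. Restriction to $Y_t$ maps $\cF$ onto $\pi_*G_t$. The kernel is the sum of the sheaves $\OO_E(-1)$, over the removed tangent lines $E$ on which $V_t$ is non-zero. By Theorem \ref{T:bound}(ii) we get $H^1(\cF)=0$, hence $H^1(\cF_{1,t})=0$. Since $V_t\subset H^0(\cF_{1,t})$, Step I follows.

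\smallskip
\underline{Step II}: \emph{$\int_0^T(\chi(\cF_{m,t})-m\delta(t))\,dt$ is a non-decreasing function of $m$.}

Let $\nu\colon\widetilde X\to X$ be the normalization, and let $\mathcal I_{m,t}\subset\nu_*\OO_{\widetilde X}$ be the ideal defined by the vanishing conditions above. Let $\gamma_m(t)$ be the length of its image in $\nu_*\OO_{\widetilde X}/\OO_X$. Then
\[
\chi(\cF_{m,t})-m\delta(t)=\sum_{C:\ \tau_C\leq t}\Bigl(\chi(\OO_{\widetilde C})-\sum_{q\in\widetilde C}\bigl(\lceil m\beta_q(t)\rceil-m\beta_q(t)\bigr)\Bigr)-\gamma_m(t).
\]
The vertices of $\beta_q$ have integer heights. So the integral of $\lceil m\beta_q\rceil-m\beta_q$ is half the length of the interval where $\beta_q>0$, for every $m$. The ideals $\mathcal I_{m,t}$ shrink as $m$ grows, so $\gamma_m(t)$ does not increase. This proves Step II.

\smallskip
\underline{Step III}: \emph{for $m\gg0$, every $s\in H^0(\cF_{m,t})$ is a combination of monomials of weight at most $mt$.}

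By Theorem \ref{T:bound}(i) and Fact \ref{F:GIT}(i), the limit $X_\rho$ is Chow semistable. It is therefore reduced, by Theorem \ref{T:pot}. Let $s\neq0$, and let $a$ be minimal such that $s$ is a combination of monomials of weight at most $a$. The family with special fiber $X_\rho$ has homogeneous coordinate ring generated over $\Bbbk[z]$ by the $z^{\rho_i}x_i$. The element $z^as$ lies in this ring and is not divisible by $z$. As $m\gg0$ and $X_\rho$ is reduced, it is non-zero at some point of $X_\rho$.

Approach this point by a general arc in the family. The arc comes from an arc in some $\widetilde C\times\mathbb A^1$ centered at a point $(q,0)$. Normalize its valuation so that $z$ has value $1$, and let $\alpha>0$ be the value of a local parameter at $q$. The non-vanishing of $z^as$ means that
\[
a+\alpha\ord_q(s)=m\min_i\bigl(\rho_i+\alpha\ord_q(x_i)\bigr).
\]
In particular $s|_C\neq0$, so $\tau_C\leq t$. The minimum is at most $t'+\alpha b_q(t')$ for every $t'\geq\tau_C$. By the definition of $\beta_q$, it is then at most $t+\alpha\beta_q(t)$. Since $\ord_q(s)\geq m\beta_q(t)$, we get $a\leq mt$.

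\smallskip
Now use Steps III, II and I, in this order. For $m\gg0$ we obtain
\[
\frac{W(m)}m\leq\int_0^T\bigl(P(m)-\chi(\cF_{m,t})\bigr)dt\leq\int_0^T\bigl(P(m)-\dim V_t-(m-1)\delta(t)\bigr)dt=\tr\rho+(m-1)A .
\]
Since $A=\lambda\tr\rho$, this says that $\mu_m(\rho)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
The conditions are necessary by Theorem \ref{T:pot} and Proposition \ref{P:tails}, and Theorem \ref{T:pot} also gives the last assertion. If (a), (b) and (c) hold, then $X$ is Chow semistable by Theorem \ref{T:bound}(i). If (c$'$) holds as well, then $\mu_m(\rho)\geq0$ for every $\rho$ and $m\gg0$. This is clear when $\mu(\rho)>0$, and it is Proposition \ref{P:Hilb} when $\mu(\rho)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
By Theorem \ref{T:A}, a limit $X_\rho$ is Hilbert semistable if and only if it is Chow semistable. In that case it is reduced, hence determined by its cycle. So (i) and (ii) are equivalent by Fact \ref{F:GIT}(iii), and we may work with Chow points.

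Let $Z\neq\emptyset,X$ be an extremal subcurve and let $\Lambda$ be the span of $Z^c$. Applying \eqref{E:span} to $Z^c$, we see that
\begin{equation}\label{E:zero}
\mu(\rho_\Lambda)=0,\quad\text{and every component of $Z$ contained in $\Lambda$ is exceptional.}
\end{equation}

\underline{Stability}. If $X$ is stable, then $\rho_\Lambda$ is scalar for every such $Z$. So $\Lambda=\PP^r$, and $Z\subset\exc$ by \eqref{E:zero}. Conversely, let $L$ be stably balanced and $\mu(\rho)=0$. No non-zero section of $L$ is supported on $\exc$. So each $V_t$ is $0$ or $V$ by Theorem \ref{T:bound}(iii), and $\rho$ is scalar.

\smallskip
\underline{Polystable implies strictly balanced}. Let $X$ be polystable, let $Z$ and $\Lambda$ be as above, and let $C$ be a component of $Z$ meeting $Z^c$. We must show that $w_C=0$. By \eqref{E:zero} we may assume that $C\not\subset\Lambda$. The limit of $X$ under $\rho_\Lambda$ is projectively equivalent to $X$. Counting components, we see that the limit of the cycle $C$ is an integral curve with multiplicity one. This curve meets both of the two disjoint linear spaces fixed by $\rho_\Lambda$, so it is the closure of an orbit, that is, a line. Hence $C$ is a line and $k_C=w_C+2$. Subtracting the basic inequality for $\overline{Z\setminus C}$ from the equality for $Z$ gives
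\[
1=d_C\geq vw_C-\frac{k_C}2+\operatorname{length}(C\cap Z^c)\geq\Bigl(v-\frac12\Bigr)w_C .
\]
Since $v>2$, we conclude that $w_C=0$.

\smallskip
\underline{Strictly balanced implies polystable}. Let $X_1,\dots,X_n$ be the connected components of the subcurve complementary to $\exc$. The kernel of $L\to\bigoplus L|_{X_i}$ is a sum of sheaves $\OO_{\PP^1}(-1)$. So restriction gives a decomposition $V=\bigoplus H^0(X_i,L)$. A 1ps acting by a scalar on each summand fixes each $X_i$ pointwise. It also preserves each exceptional line, because such a line is spanned by its intersection with $\bigcup X_i$. Thus it preserves $X$.

Let $Z$ be extremal. As $L$ is strictly balanced, each $X_i$ lies in $Z$ or in $Z^c$. An exceptional line $E\subset Z^c$ cannot meet $Z$, since $Z\cup E$ would violate \eqref{E:basic}. So the sections vanishing on $Z^c$ form the subspace $\bigoplus_{X_i\subset Z}H^0(X_i,L)$.

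By Theorem \ref{T:bound}(iii), every $\rho$ with $\mu(\rho)=0$ therefore has the same filtration as a 1ps preserving $X$. By Fact \ref{F:GIT}(iv), the limit $X_\rho$ lies in the orbit of $X$. Hence $X$ is polystable.
\end{proof}

\begin{thebibliography}{BFMV14}

\bibitem[BFMV14]{BFMV} G. Bini, F. Felici, M. Melo, F. Viviani: \emph{Geometric invariant theory for polarized curves.} Lecture Notes in Mathematics {\bf 2122}, Springer, 2014. We follow the numbering of the preprint \emph{GIT for polarized curves}, arXiv:1109.6908.

\bibitem[BHJ17]{BHJ} S. Boucksom, T. Hisamoto, M. Jonsson: \emph{Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs.} Ann. Inst. Fourier {\bf 67} (2017), 743--841.

\bibitem[Cap94]{Cap} L. Caporaso: \emph{A compactification of the universal Picard variety over the moduli space of stable curves.} J. Amer. Math. Soc. {\bf 7} (1994), 589--660.

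\bibitem[Gie82]{Gie} D. Gieseker: \emph{Lectures on moduli of curves.} Tata Institute of Fundamental Research Lectures on Mathematics and Physics {\bf 69}, Bombay, 1982.

\bibitem[HH13]{HH} B. Hassett, D. Hyeon: \emph{Log minimal model program for the moduli space of stable curves: the first flip.} Ann. of Math. (2) {\bf 177} (2013), 911--968.

\bibitem[HM10]{HMo} D. Hyeon, I. Morrison: \emph{Stability of tails and 4-canonical models.} Math. Res. Lett. {\bf 17} (2010), 721--729.

\bibitem[Kem78]{Kem} G. Kempf: \emph{Instability in invariant theory.} Ann. of Math. (2) {\bf 108} (1978), 299--316.

\bibitem[LW15]{LW} J. Li, X. Wang: \emph{Hilbert--Mumford criterion for nodal curves.} Compos. Math. {\bf 151} (2015), 2076--2130. Preprint arXiv:1108.1727.

\bibitem[MFK94]{GIT} D. Mumford, J. Fogarty, F. Kirwan: \emph{Geometric invariant theory.} Third edition, Springer, Berlin, 1994.

\bibitem[Mum77]{Mum} D. Mumford: \emph{Stability of projective varieties.} Enseign. Math. (2) {\bf 23} (1977), 39--110.

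\bibitem[RT07]{RT} J. Ross, R. P. Thomas: \emph{A study of the Hilbert--Mumford criterion for the stability of projective varieties.} J. Algebraic Geom. {\bf 16} (2007), 201--255.

\bibitem[Sch91]{Sch} D. Schubert: \emph{A new compactification of the moduli space of curves.} Compos. Math. {\bf 78} (1991), 297--313.

\bibitem[Swi12]{Swi} D. Swinarski: \emph{GIT stability of weighted pointed curves.} Trans. Amer. Math. Soc. {\bf 364} (2012), 1737--1770.

\bibitem[TV26]{TV} L. Tasin, F. Viviani: \emph{The Hassett--Keel program via $\Theta$-stability.} Preprint arXiv:2608.14099.

\end{thebibliography}
\end{document}
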